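\documentclass[12pt]{amsart}
\usepackage[text={400pt,660pt},centering]{geometry}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Hz}{\mathcal{H}_0}
\newcommand{\Pol}{\mathcal{P}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title[Harmonic functions on groups of polynomial growth]{Global analyticity and stationary harmonic functions on groups of polynomial growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
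We show that, on any Cayley graph of polynomial growth, a harmonic function of subexponential growth is approximated by polynomials with the accuracy of a Taylor expansion. This holds even though the corresponding local estimate is false in general. It follows that such a function, unless it is zero, vanishes only on a set of density zero, and that it is constant if it is bounded on most of the graph. The growth condition is sharp. As the main application, we prove that a stationary random harmonic function of at most exponential growth is constant. This answers a question of Levine, Murugan, Peres and Ugurcan for all groups of polynomial growth, under a logarithmic moment condition. The case of arbitrary tails remains open.
\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Motivation and overview of the results}
We study the discrete Laplace equation
\begin{equation}
\label{e.eq}
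\sum_{y\sim x}\mathbf{a}(x,y)\bigl(u(y)-u(x)\bigr)=0,\qquad x\in V,
\end{equation}
on an infinite, connected, locally finite graph with vertex set~$V$ and conductances $\mathbf{a}(x,y)=\mathbf{a}(y,x)>0$. Our standing assumption is that a finitely generated group~$G$ of polynomial growth acts on the graph, preserves~$\mathbf{a}$, and acts freely on~$V$ with finitely many orbits. The main example is a Cayley graph of~$G$ with unit conductances. Real solutions of~\eqref{e.eq} are called \emph{harmonic}. A random harmonic function is \emph{stationary} if its law is invariant under~$G$.

\smallskip

Levine, Murugan, Peres and Ugurcan~\cite{LMPU} asked when a stationary harmonic function must be constant, and showed that it is constant if its positive part is integrable. Without integrability, the answer depends on the graph. By an unpublished result of Holroyd, Levine and Murugan, quoted in~\cite{B}, every Cayley graph with nontrivial Poisson boundary carries a nonconstant example. There are no examples on~$\Z^2$ or on periodic planar graphs, by the Liouville theorems of Buhovsky, Logunov, Malinnikova and Sodin~\cite{BLMS} and of Bou-Rabee, Cooperman and Ganguly~\cite{BCG}. The closest work to ours is the recent paper of Bou-Rabee~\cite{B}, who proved that there are none when $G=\Z^d$. For groups of polynomial growth which are not virtually abelian, we know of no result beyond the integrable case.

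\smallskip

We prove that, for every group of polynomial growth, a stationary harmonic function is constant provided that it grows at most exponentially. In particular, integrability can be replaced by a moment condition on the \emph{logarithm} of the function. We have not been able to remove the growth condition, so the question of~\cite{LMPU} is not settled in full for these groups.

\smallskip

Two parts of the argument in~\cite{B} depend on commutativity. One is the \emph{large-scale analyticity} of Armstrong, Kuusi and Smart~\cite{AKS}, adapted to graphs in~\cite{BCG}: a function which is harmonic in a ball of radius~$R$ is, in a smaller ball, within a relative error~$2^{-m}$ of a polynomial of degree~$m$, for all $m\leq cR$. This is false on nilpotent groups in general, as one might expect from the failure of analytic hypoellipticity for sums of squares of vector fields~\cite{BG}. Our main result is that the estimate is restored, on every group of polynomial growth, for solutions which are defined on the whole graph and grow subexponentially. We call this \emph{global analyticity}. The other part is that the product of a harmonic function and a polynomial on~$\Z^d$ is polyharmonic, which is how arbitrarily large values are removed in~\cite{B}. We have no substitute for this, and it is the reason for our growth condition.

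\subsection*{Statement of the results}
Let $d(x,y)$ be the graph distance and $B(x,r)$ the closed ball. We fix a vertex~$o$ and write $|x|:=d(o,x)$ and $B_r:=B(o,r)$. The upper and lower \emph{densities} of a set $E\subseteq V$ are the upper and lower limits of $|E\cap B_r|/|B_r|$ as $r\to\infty$.

\smallskip

By Gromov's theorem~\cite{Gr}, the group~$G$ has a torsion-free nilpotent subgroup~$N$ of finite index. Fix a finite set $\Gamma\subseteq V$ which contains~$o$ and meets each $N$--orbit once. We also fix a Mal'cev basis $g_1,\ldots,g_n$ of~$N$ adapted to the lower central series, with weights $1=w_1\leq\cdots\leq w_n$; see Section~\ref{ss.prelim}. Each vertex can be written uniquely as
\begin{equation}
\label{e.coords}
x=g_1^{x_1}\cdots g_n^{x_n}\gamma,\qquad (x_1,\ldots,x_n)\in\Z^n,\quad\gamma\in\Gamma.
\end{equation}
The volume of~$B_r$ is of order~$r^Q$, where $Q:=w_1+\cdots+w_n$. The \emph{weighted degree} of a polynomial is computed by giving its $j$th variable the degree~$w_j$. We denote by~$\Pol_m$ the space of functions on~$V$ whose restriction to each orbit~$N\gamma$ is a polynomial in $(x_1,\ldots,x_n)$ of weighted degree at most~$m$. Finally, we set
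\begin{equation*}
\Hz:=\Bigl\{u\ \text{harmonic}\,:\,\sup_{x\in V}e^{-\delta|x|}|u(x)|<\infty\ \text{ for every }\delta>0\Bigr\}.
\end{equation*}
Unless otherwise indicated, constants depend only on the network, the action and the choices just made.

\begin{theorem}[Global analyticity]
\label{t.main}
There exists $C_0\in[1,\infty)$ such that, for every $u\in\Hz$ and integer $m\geq1$, there exists $P_m\in\Pol_m$ satisfying, for every $R\geq C_0m$ and $r\in[1,R]$,
\begin{equation}
\label{e.main}
\max_{B_r}|u-P_m|\leq\Bigl(\frac{C_0r}{R}\Bigr)^{m+1}\sup_{x\in V}\,e^{-m|x|/R}|u(x)|.
\end{equation}
\end{theorem}

The constant does not depend on~$m$, nor on the rate at which $|x|^{-1}\log^+|u(x)|$ tends to zero. Thus the assumption $u\in\Hz$ is purely qualitative. It cannot, however, be replaced by the finiteness of the right side of~\eqref{e.main}; see Remark~\ref{r.false}.

\smallskip

If~$u$ grows polynomially, then sending $R\to\infty$ in~\eqref{e.main} shows that~$u$ belongs to some~$\Pol_m$. For Cayley graphs this is a theorem of Alexopoulos~\cite{Al}; see also~\cite{MPTY}. In general, the~$P_m$ are the partial sums of a convergent power series.

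\begin{corollary}
\label{c.entire}
For every $u\in\Hz$ and $\gamma\in\Gamma$, there exists an entire function~$U_\gamma$ on~$\CC^n$ such that $u(x)=U_\gamma(x_1,\ldots,x_n)$ for every $x\in N\gamma$, and
\begin{equation*}
\log^+|U_\gamma(z)|=o\Bigl(\max_j|z_j|^{1/w_j}\Bigr)\quad\text{as }z\to\infty.
\end{equation*}
\end{corollary}

Our first application is a unique continuation property.

\begin{theorem}[Zero sets]
\label{t.zero}
If $u\in\Hz$ vanishes on a set of positive upper density, then $u\equiv0$.
\end{theorem}

The second is a Liouville theorem in which the bound is imposed only on most of the graph.

\begin{theorem}[Liouville theorem]
\label{t.Liouville}
There exists $\ep_0>0$ with the following property. Let $u\in\Hz$, let $k\geq0$ be an integer, and suppose that $(1+|x|)^{-k}u(x)$ is bounded on a set of lower density at least $1-\ep_0$. Then $u\in\Pol_k$. If $k=0$, then~$u$ is constant.
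\end{theorem}

On~$\Z^2$, the case $k=0$ holds without any growth condition~\cite{BLMS}. Some condition is needed on~$\Z^3$, where there are harmonic functions supported on a plane. On~$\Z^d$, large-scale analyticity forces any such example to grow at a definite exponential rate. There is no gap of this kind on nilpotent groups.

\begin{theorem}[Sharpness of the growth condition]
\label{t.example}
Let $\mathbb{H}$ be the discrete Heisenberg group. There is a Cayley graph of $\mathbb{H}\times\Z$ which carries, for every $\delta>0$, a nonzero harmonic function~$u$ such that $|u(x)|\leq e^{\delta|x|}$ and the support of~$u$ has density zero.
\end{theorem}

For stationary functions, we can nevertheless allow any exponential rate, and a bound from above is enough.

\begin{theorem}[Stationary harmonic functions]
\label{t.stationary}
Let $u$ be a stationary random harmonic function such that, almost surely,
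\begin{equation}
\label{e.growth}
\sup_{x\in V}\frac{\log\max\{u(x),1\}}{1+|x|}<\infty.
\end{equation}
Then $u$ is almost surely a constant function. If $Q\geq2$, then~\eqref{e.growth} holds whenever
\begin{equation}
\label{e.moment}
\mathbb{E}\Bigl[\bigl(\log\max\{u(x),1\}\bigr)^{Q-1}\Bigr]<\infty\quad\text{for every }x\in V.
\end{equation}
\end{theorem}

In particular, no Cayley graph of polynomial growth carries a nonconstant stationary harmonic function with a finite moment of some positive order, or with stable marginals of any index. When~$G$ is virtually abelian, Theorem~\ref{t.stationary} is contained in~\cite{B}.

\smallskip

Section~\ref{s.weights} collects the facts we need about nilpotent groups and polynomials, and introduces a smooth substitute for the graph distance. Theorem~\ref{t.main} and its corollary are proved in Section~\ref{s.analyticity}, and the remaining results in Section~\ref{s.conseq}.

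\section{Coordinates, weights and polynomials}
\label{s.weights}

\subsection{Preliminaries}
\label{ss.prelim}
The letters $C$ and $c$ denote positive constants which may change from line to line.

\smallskip

We recall some standard facts about nilpotent groups; see~\cite{CoG,Br}. The group~$N$ is a lattice in a simply connected nilpotent Lie group~$\mathbf{N}$. The elements $g_1,\ldots,g_n\in N$ and the integers~$w_j$ can be chosen so that
\begin{equation*}
(t_1,\ldots,t_n)\mapsto g_1^{t_1}\cdots g_n^{t_n}
\end{equation*}
identifies $\R^n$ with~$\mathbf{N}$ and $\Z^n$ with~$N$, and so that the $l$th term of the lower central series of~$\mathbf{N}$ is $\{t_j=0\text{ whenever }w_j<l\}$. The Baker--Campbell--Hausdorff formula then gives the following property:
\begin{equation}
\label{e.degree}
\begin{gathered}
\text{the $j$th coordinates of $gh$ and of $g^{-1}$ are polynomials in the}\\
\text{coordinates of $g$ and $h$, of total weighted degree at most $w_j$.}
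\end{gathered}
\end{equation}
For a vertex~$x$ as in~\eqref{e.coords}, we write $\bar x:=g_1^{x_1}\cdots g_n^{x_n}$, so that $x=\bar x\gamma$. We define the boxes
\begin{equation*}
\square_r:=\bigl\{x\in V:|x_j|\leq r^{w_j}\text{ for all }j\bigr\},\qquad \square_r^\gamma:=\square_r\cap N\gamma.
\end{equation*}
The graph is quasi-isometric to~$N$. By the ball-box theorem of Guivarc'h~\cite{Gu}, there is therefore an integer $C_1\geq1$ such that, for all $r\geq1$ and $x\in V$,
\begin{equation}
\label{e.ballbox}
B_r\subseteq\square_{C_1r},\qquad\square_r\subseteq B_{C_1r},\qquad cr^Q\leq|B(x,r)|\leq Cr^Q.
\end{equation}

We use two interior estimates. Set $|\nabla u|(y):=\max_{y'\sim y}|u(y')-u(y)|$. For every harmonic~$u$, $x\in V$ and $r\geq1$, we have the Caccioppoli inequality
\begin{equation}
\label{e.cacc}
\sum_{B(x,r)}|\nabla u|^2\leq\frac{C}{r^2}\sum_{B(x,4r)}u^2
\end{equation}
and the mean value inequality
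\begin{equation}
\label{e.mvi}
u(x)^2\leq\frac{C}{r^Q}\sum_{B(x,r)}u^2.
\end{equation}
The first follows by testing~\eqref{e.eq} with~$u$ times the square of a cutoff. The second holds on graphs of bounded geometry which satisfy volume doubling and the Poincar\'e inequality~\cite{De,CG}. These two properties hold on nilpotent groups and are preserved by quasi-isometries~\cite{CS}.

\smallskip

An entire function~$F$ on~$\CC$ has \emph{exponential type zero} if $e^{-\ep|\zeta|}F(\zeta)$ is bounded for each $\ep>0$. If in addition $\int_\R(1+t^2)^{-1}\log^+|F(t)|\,dt<\infty$, then, by~\cite[Section~6.5]{Boas},
\begin{equation}
\label{e.poisson}
\log|F(\xi+i\eta)|\leq\frac1\pi\int_\R\frac{|\eta|}{\tau^2+\eta^2}\log|F(\xi+\tau)|\,d\tau\qquad(\eta\neq0).
\end{equation}

\subsection{A smooth gauge}
Let $p:=2\cdot w_n!$, so that each $p/w_j$ is an even integer. For $R\geq1$, we define a function on~$\mathbf{N}=\R^n$ by
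\begin{equation*}
\rho_R(t_1,\ldots,t_n):=\Bigl(R^p+\sum_{j=1}^nt_j^{p/w_j}\Bigr)^{1/p},
\end{equation*}
and we set $\rho_R(x):=\rho_R(\bar x)$ for $x\in V$. We usually drop the subscript. Note that $\rho\geq R$, with equality on~$\Gamma$. Since $|x_j|\leq\rho(x)^{w_j}$, we also have
\begin{equation}
\label{e.dist}
|x|\leq C_1\rho(x).
\end{equation}

The translation $x\mapsto g_ix$ is a symmetry of~\eqref{e.eq}, but it may move vertices by an unbounded distance. The last part of the next lemma writes it as a bounded displacement followed by translations of higher weight.

\begin{lemma}
\label{l.gauge}
The following hold with a constant~$C$ which does not depend on $R\geq1$.
\begin{enumerate}
\item[(i)] For all $x,y\in V$, we have $|\rho(x)-\rho(y)|\leq Cd(x,y)$.
\item[(ii)] For every $h\in\mathbf{N}$ and~$i$, the function $\phi(t):=\rho(g_i^th)$ satisfies, on~$\R$,
\begin{equation*}
|\phi'|\leq C\phi^{1-w_i}\quad\text{and}\quad|\phi''|\leq C\phi^{1-2w_i}.
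\end{equation*}
In particular, $\phi^{w_i}$ is Lipschitz with constant~$C$.
\item[(iii)] For every $x\in V$ and~$i$, there are vertices $y_0,\ldots,y_l$ with
\begin{equation*}
d(x,y_0)\leq C,\qquad y_l=g_ix,\qquad\max_k|\rho(y_k)-\rho(x)|\leq C,
\end{equation*}
such that each step has the form $y_{k+1}=g_j^{\pm1}y_k$ with $w_j>w_i$, and each index~$j$ is used at most $C\rho(x)^{w_j-1}$ times.
\end{enumerate}
\end{lemma}

\begin{proof}
A fixed polynomial of weighted degree at most~$k$ is bounded by~$C\rho^k$. We use this in each part.

For~(i), it suffices to consider neighbors $x\sim y$. Then $\bar y=\bar xg$, where~$g$ belongs to a fixed finite subset of~$N$. By~\eqref{e.degree}, $\rho(\bar xg)^p-\rho(\bar x)^p$ is a polynomial in $(\bar x,g)$ of weighted degree at most~$p$. It does not depend on~$R$ and vanishes when~$g$ is the identity, so its weighted degree in~$\bar x$ is at most $p-1$. Hence
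\begin{equation*}
|\rho(y)-\rho(x)|\leq\rho(x)^{1-p}\,|\rho(y)^p-\rho(x)^p|\leq C.
\end{equation*}

For~(ii), it suffices to consider $t=0$, since $t\mapsto g_i^t$ is a one-parameter group and~$h$ is arbitrary. By~\eqref{e.degree}, $\phi(t)^p-R^p$ is a polynomial in $(t,h)$ of weighted degree at most~$p$, where~$t$ has degree~$w_i$. Its first two derivatives at $t=0$ are thus bounded by $C\phi(0)^{p-w_i}$ and $C\phi(0)^{p-2w_i}$. The claim follows from the chain rule.

For~(iii), write $x=\bar x\gamma$ and set
\begin{equation*}
y_0:=\bar xg_i\gamma,\qquad h:=g_i\bar xg_i^{-1}\bar x^{-1}\in N.
\end{equation*}
Then $d(x,y_0)=d(\gamma,g_i\gamma)\leq C$ and $g_ix=hy_0$. The coordinates~$h_j$ of the commutator~$h$ vanish unless $w_j>w_i$. The $j$th coordinate of $g\bar xg^{-1}\bar x^{-1}$ is a polynomial of weighted degree at most~$w_j$ which vanishes when~$g$ is the identity, so $|h_j|\leq C\rho(x)^{w_j-1}$. We obtain the sequence~$(y_k)$ by applying $g_n^{h_n},\ldots,g_1^{h_1}$ to~$y_0$ in this order, one letter at a time.

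It remains to bound~$\rho$ along the sequence. By~(i), $|\rho(y_0)-\rho(x)|\leq C$. Suppose that the block of letters~$g_j^{\pm1}$ starts at a vertex~$y$ with $|\rho(y)-\rho(x)|\leq C$. Since $\rho\geq1$, we have $\rho(y)\geq c\rho(x)$. By~(ii), every vertex~$y'$ of this block satisfies
\begin{equation*}
|\rho(y')-\rho(y)|\leq\frac{|\rho(y')^{w_j}-\rho(y)^{w_j}|}{\rho(y)^{w_j-1}}\leq\frac{C|h_j|}{\rho(y)^{w_j-1}}\leq C.
\end{equation*}
There are at most~$n$ blocks, so the proof is complete.
\end{proof}

\subsection{A discrete Remez inequality}
The classical Remez inequality~\cite[Theorem~5.1.1]{BE} implies the following. If a real polynomial~$P$ of degree at most~$m$ satisfies $|P|\leq1$ on an interval~$J$, outside a set of measure at most $\sigma|J|$ with $\sigma<1$, then
\begin{equation}
\label{e.remez}
\max_J|P|\leq\Bigl(\frac{1+\sqrt\sigma}{1-\sqrt\sigma}\Bigr)^m.
\end{equation}
Discrete versions are used in~\cite{BLMS,BCG,B}. We need one whose constant tends to~$1$ as the exceptional set shrinks.

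\begin{lemma}
\label{l.remez}
For each $\beta\in(0,1)$, there exist $K(\beta,n),L(\beta,n)\in[1,\infty)$, with $K(\beta,n)\to1$ as $\beta\to0$, such that the following holds. Let $m\geq1$, let $L_1,\ldots,L_n\geq Lm$ be integers and set $I:=\prod_j\{-L_j,\ldots,L_j\}$. If $E\subseteq I$ satisfies $|I\setminus E|\leq\beta|I|$, and~$P$ is a real polynomial of degree at most~$m$ in each variable, then
\begin{equation*}
\max_I|P|\leq K^m\max_E|P|.
\end{equation*}
\end{lemma}

\begin{proof}
By homogeneity, it suffices to show that $|P|\leq1$ on~$E$ implies $|P|\leq K^m$ on~$I$. Let $n=1$. The set $\{t\in[-L_1,L_1]:|P(t)|>1\}$ is a union of at most $m+1$ intervals, and the length of each is at most one more than the number of integers it contains. Its measure is thus at most
\begin{equation*}
\beta(2L_1+1)+m+1\leq2L_1(\beta+2/L).
\end{equation*}
We choose~$L$ so that $\beta+2/L\leq\sqrt\beta$ and apply~\eqref{e.remez} with $\sigma=\sqrt\beta$.

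For $n\geq2$, call a line of~$I$ in the first coordinate direction \emph{good} if~$E$ misses at most a fraction~$\sqrt\beta$ of it. All but a fraction~$\sqrt\beta$ of these lines are good, and $|P|\leq K(\sqrt\beta,1)^m$ on each good line. We now fix the first coordinate and use the statement for $n-1$ variables. This gives the result with $K(\beta,n):=K(\sqrt\beta,1)K(\sqrt\beta,n-1)$.
\end{proof}

\section{Global analyticity}
\label{s.analyticity}

In this section we prove Theorem~\ref{t.main}. Define
\begin{equation*}
T_iu(x):=u(g_ix)\quad\text{and}\quad D_i:=T_i-I.
\end{equation*}
These operators map~$\Hz$ to itself. For $\delta\in(0,1]$ and $R\geq\delta^{-1}$, we equip~$\Hz$ with the norm
\begin{equation*}
\|u\|_{\delta,R}:=\sup_{x\in V}e^{-\delta\rho_R(x)}|u(x)|.
\end{equation*}
Our goal is a Bernstein inequality: the operator~$D_i$ has norm at most $C\delta R^{1-w_i}$. As the $i$th coordinate ranges over an interval of length about~$R^{w_i}$ in~$B_R$, this is the bound one expects for a polynomial of degree~$\delta R$.

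\smallskip

We begin with a weaker estimate. It uses a device of Moser and Struwe~\cite{MS}, in the form given in~\cite{AKS}: a difference along a symmetry is again a solution, so an averaged bound on it improves to a pointwise bound and can be iterated.

\begin{lemma}
\label{l.average}
For every $A\geq1$, there exists $C(A)<\infty$ such that the following holds. Let $\delta\in(0,1]$, $R\geq\delta^{-1}$ and $u\in\Hz$, and let~$f$ be a harmonic function satisfying, for every $y\in V$,
\begin{equation}
\label{e.hyp}
|f(y)|\leq\sum_{B(y,A)}|\nabla u|+A\delta e^{\delta\rho(y)}\|u\|_{\delta,R}.
\end{equation}
Then $\|f\|_{\delta,R}\leq C\delta\|u\|_{\delta,R}$.
\end{lemma}

\begin{proof}
Fix $x\in V$ and let $r:=\delta^{-1}$. By Lemma~\ref{l.gauge}(i), we have $e^{\delta\rho}\leq Ce^{\delta\rho(x)}$ on $B(x,4(r+A))$. Using~\eqref{e.mvi}, then~\eqref{e.hyp} and the boundedness of the degrees, and finally~\eqref{e.cacc}, we obtain
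\begin{align*}
f(x)^2
&\leq\frac{C}{r^Q}\sum_{B(x,r+A)}|\nabla u|^2+C\delta^2e^{2\delta\rho(x)}\|u\|_{\delta,R}^2\\
&\leq\frac{C}{r^{Q+2}}\sum_{B(x,4(r+A))}u^2+C\delta^2e^{2\delta\rho(x)}\|u\|_{\delta,R}^2
\leq C\delta^2e^{2\delta\rho(x)}\|u\|_{\delta,R}^2.\qedhere
\end{align*}
\end{proof}

In directions of weight $w\geq2$, the factor~$\delta$ given by this lemma is far too large. We improve it by complex analysis. Since the weak estimate holds for \emph{every} small~$\delta$, the function $t\mapsto u(g_i^tx)$ extends to an entire function of exponential type zero. On the real line, its logarithm grows at most like~$|t|^{1/w}$, which is integrable against the Poisson kernel. Its behavior in the complex plane is therefore controlled by the weight alone.

\smallskip

We use the following elementary fact. If~$D$ is an operator on a Banach space with $\|D\|\leq a\leq\frac12$, then the binomial series
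\begin{equation}
\label{e.binomial}
(I+D)^\zeta:=\sum_{k=0}^\infty\binom{\zeta}{k}D^k,\qquad\zeta\in\CC,
\end{equation}
defines an entire one-parameter group which extends the integer powers of $I+D$, and
\begin{equation}
\label{e.binomial.bound}
\sum_{k=0}^\infty\Bigl|\binom{\zeta}{k}\Bigr|a^k\leq(1-a)^{-|\zeta|}\leq e^{2a|\zeta|}.
\end{equation}

\begin{proposition}[Bernstein inequality]
\label{p.bernstein}
There exist $\delta_0\in(0,1]$ and $C<\infty$ such that, for every $\delta\in(0,\delta_0]$, $R\geq\delta^{-1}$, $u\in\Hz$, $i\in\{1,\ldots,n\}$ and $x\in V$,
\begin{equation}
\label{e.bernstein}
|D_iu(x)|\leq C\delta\rho(x)^{1-w_i}e^{\delta\rho(x)}\|u\|_{\delta,R}.
\end{equation}
\end{proposition}

\begin{proof}
We argue by downward induction on the weight, adjusting $\delta_0$ and~$C$ finitely many times. Fix~$i$, write $w:=w_i$, and assume that~\eqref{e.bernstein} holds for every index~$j$ with $w_j>w$. This assumption is empty if $w=w_n$.

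\smallskip

\emph{Step 1.} We show that there exists $A<\infty$ such that, for all $\delta\leq\delta_0$, $R\geq\delta^{-1}$ and $u\in\Hz$,
\begin{equation}
\label{e.crude}
\|D_iu\|_{\delta,R}\leq A\delta\|u\|_{\delta,R}.
\end{equation}
Given $x\in V$, let $y_0,\ldots,y_l$ be as in Lemma~\ref{l.gauge}(iii). By the induction hypothesis, a step of the form $y_{k+1}=g_j^{\pm1}y_k$ changes the value of~$u$ by at most
\begin{equation*}
C\delta\rho(x)^{1-w_j}e^{\delta\rho(x)}\|u\|_{\delta,R}.
\end{equation*}
There are at most $C\rho(x)^{w_j-1}$ such steps. Hence
\begin{align*}
|D_iu(x)|&\leq|u(y_0)-u(x)|+|u(y_l)-u(y_0)|\\
&\leq\sum_{B(x,C)}|\nabla u|+C\delta e^{\delta\rho(x)}\|u\|_{\delta,R}.
\end{align*}
Since $D_iu$ is harmonic, Lemma~\ref{l.average} gives~\eqref{e.crude}. If $w=1$, this is~\eqref{e.bernstein}. From now on we assume that $w\geq2$, and we shrink~$\delta_0$ so that $A\delta_0\leq\frac12$.

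\smallskip

\emph{Step 2.} We extend~$u$ along an orbit of~$g_i$. Fix $\delta$, $R$, $u$ and~$x$, with $\|u\|_{\delta,R}=1$, and set
\begin{equation*}
F(\zeta):=\sum_{k=0}^\infty\binom{\zeta}{k}D_i^ku(x)\quad\text{and}\quad\phi(t):=\rho_R(g_i^t\bar x).
\end{equation*}
For every $\delta'\in(0,\delta_0]$, the norm $\|u\|_{\delta',1/\delta'}$ is finite, by~\eqref{e.dist} and because $u\in\Hz$. Iterating~\eqref{e.crude} in this norm and using~\eqref{e.binomial.bound}, we find that~$F$ is entire and that $e^{-2A\delta'|\zeta|}F(\zeta)$ is bounded. As~$\delta'$ is arbitrary, $F$ has exponential type zero.

We next bound~$F$ on the real line. Let~$X$ be the closure of~$\Hz$ in the space of functions on~$V$ for which $\|\cdot\|_{\delta,R}$ is finite. By~\eqref{e.crude}, $D_i$ has norm at most~$\frac12$ on~$X$. Thus~\eqref{e.binomial} defines a group~$T_i^\zeta$ on~$X$, and $F(\zeta)=T_i^\zeta u(x)$. If $t=l+\tau$ with $l\in\Z$ and $\tau\in[0,1)$, then $F(t)=(T_i^\tau u)(g_i^lx)$, and $\|T_i^\tau u\|_{\delta,R}\leq2$. Since $|\phi'|\leq C$, we deduce that
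\begin{equation}
\label{e.real}
\log|F(t)|\leq C+\delta\phi(t),\qquad t\in\R.
\end{equation}

\emph{Step 3.} We estimate the Poisson integral of~$\phi$. Write $\varrho:=\phi(0)=\rho(x)$. By Lemma~\ref{l.gauge}(ii), $\phi^w$ is Lipschitz with constant~$C$. Therefore
\begin{equation}
\label{e.holder}
|\phi(t)-\phi(t')|\leq C|t-t'|^{1/w},
\end{equation}
and there exists $c_1>0$ such that $\phi\geq\frac12\varrho$ on $[-2S,2S]$, where $S:=c_1\varrho^w$. On this interval we have $|\phi'|\leq C\varrho^{1-w}$ and $|\phi''|\leq C\varrho^{1-2w}$. Thus, for $|\xi|\leq S$,
\begin{equation*}
|\phi(\xi+\tau)+\phi(\xi-\tau)-2\phi(\xi)|\leq
\begin{cases}
C\varrho^{1-2w}\tau^2&\text{if }0\leq\tau\leq S,\\
C\tau^{1/w}&\text{if }\tau>S.
\end{cases}
\end{equation*}
The Poisson kernel is even and has mass one. It follows that, for $|\xi|\leq S$ and $\eta\neq0$,
\begin{align*}
\frac1\pi\int_\R\frac{|\eta|\,\phi(\xi+\tau)}{\tau^2+\eta^2}\,d\tau
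&\leq\phi(\xi)+C|\eta|\Bigl(S\varrho^{1-2w}+\int_S^\infty\tau^{\frac1w-2}\,d\tau\Bigr)\\
&\leq\varrho+C\bigl(|\xi|+|\eta|\bigr)\varrho^{1-w}.
\end{align*}
Here we used $w\geq2$ for the convergence of the last integral.

\smallskip

\emph{Step 4.} The conclusion. By Step~2 and~\eqref{e.holder}, the function~$F$ satisfies the hypotheses of~\eqref{e.poisson}. Combining that inequality with~\eqref{e.real} and Step~3, we obtain
\begin{equation*}
\log|F(\zeta)|\leq C+\delta\varrho+C\delta\varrho^{1-w}|\zeta|\qquad\text{for }|\zeta|\leq S.
\end{equation*}
Let $S':=c_1\varrho^{w-1}/\delta$. We have $S'\leq S$, because $\delta\varrho\geq\delta R\geq1$. We also have $S'\geq2$, after shrinking~$\delta_0$ so that $\delta_0\leq c_1/2$. Hence $|F|\leq Ce^{\delta\varrho}$ on the disk of radius~$S'$, and the Schwarz lemma gives
\begin{equation*}
|D_iu(x)|=|F(1)-F(0)|\leq\frac{C}{S'}e^{\delta\varrho}\leq C\delta\varrho^{1-w}e^{\delta\varrho}.
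\end{equation*}
This is~\eqref{e.bernstein}, and the induction is complete.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.main}]
Let $R\geq C_0m$, let~$M$ be the supremum on the right side of~\eqref{e.main}, and set $\delta:=C_1m/R$. If~$C_0$ is large enough, then $\delta\leq\delta_0$. Clearly $R\geq\delta^{-1}$, and~\eqref{e.dist} gives $\|u\|_{\delta,R}\leq M$. By Proposition~\ref{p.bernstein} and $\rho\geq R$, the norm of~$D_i$ on~$\Hz$, and hence on its closure, is at most
\begin{equation*}
a_i:=CmR^{-w_i}.
\end{equation*}
Enlarging~$C_0$, we may assume that $a_i\leq\frac12$.

For $\gamma\in\Gamma$ and $z\in\CC^n$, define
\begin{equation*}
U_\gamma(z):=\sum_{\alpha_1,\ldots,\alpha_n\geq0}\binom{z_1}{\alpha_1}\cdots\binom{z_n}{\alpha_n}\bigl(D_n^{\alpha_n}\cdots D_1^{\alpha_1}u\bigr)(\gamma).
\end{equation*}
This series does not involve~$m$ or~$R$. By~\eqref{e.binomial} and~\eqref{e.binomial.bound}, it converges locally uniformly to $(T_n^{z_n}\cdots T_1^{z_1}u)(\gamma)$. For $z\in\Z^n$, this equals $u(g_1^{z_1}\cdots g_n^{z_n}\gamma)$. Since $\delta\rho(\gamma)=C_1m$, the same bounds give
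\begin{equation}
\label{e.polydisk}
|U_\gamma(z)|\leq M\exp\Bigl(C_1m+2\sum_{j=1}^na_j|z_j|\Bigr)\leq Me^{Cm}\quad\text{if }\max_j|z_j|^{1/w_j}\leq R.
\end{equation}

Write the Taylor series of~$U_\gamma$ as $\sum_{l\geq0}U_{\gamma,l}$, where~$U_{\gamma,l}$ collects the monomials of weighted degree~$l$. Let $P_m\in\Pol_m$ be given on~$N\gamma$ by $\sum_{l\leq m}U_{\gamma,l}$. Consider $x\in B_r\cap N\gamma$. By~\eqref{e.ballbox} and~\eqref{e.polydisk}, the entire function
\begin{equation*}
\lambda\mapsto U_\gamma(\lambda^{w_1}x_1,\ldots,\lambda^{w_n}x_n)=\sum_{l\geq0}\lambda^lU_{\gamma,l}(x_1,\ldots,x_n)
\end{equation*}
is bounded by $Me^{Cm}$ for $|\lambda|\leq R/(C_1r)$. The Cauchy estimates yield
\begin{equation}
\label{e.cauchy}
|U_{\gamma,l}(x_1,\ldots,x_n)|\leq Me^{Cm}\Bigl(\frac{C_1r}{R}\Bigr)^l.
\end{equation}
If $C_1r\leq\frac12R$, we sum this over $l>m$ and obtain~\eqref{e.main}, after enlarging~$C_0$. Otherwise $r/R\in[(2C_1)^{-1},1]$. In that case~\eqref{e.main} follows, for large~$C_0$, from the bound $|u(x)|\leq Me^m$ and the bound $|P_m(x)|\leq(m+1)C_1^mMe^{Cm}$ given by~\eqref{e.cauchy}.
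\end{proof}

\begin{proof}[Proof of Corollary~\ref{c.entire}]
Fix $\ep\in(0,(2C_0)^{-1})$. For large~$R$, we may take $m:=\lceil\ep R\rceil$ in~\eqref{e.polydisk}. Then $M\leq\sup_xe^{-\ep|x|}|u(x)|$, which is finite and does not depend on~$R$. Hence $\log^+|U_\gamma(z)|\leq C\ep R+O(1)$ when $\max_j|z_j|^{1/w_j}\leq R$. Since~$\ep$ is arbitrary, the result follows.
\end{proof}

\section{Consequences}
\label{s.conseq}

We first combine Theorem~\ref{t.main} with the Remez inequality, as is done with polynomial approximations on planar lattices in~\cite{BLMS,BCG}. For an integer~$r$, the coordinates identify~$\square_r^\gamma$ with a box~$I$ as in Lemma~\ref{l.remez}, with $L_j=r^{w_j}\geq r$. On this box, an element of~$\Pol_m$ has degree at most~$m$ in each variable.

\begin{proof}[Proof of Theorem~\ref{t.zero}]
By~\eqref{e.ballbox}, there exist $\gamma\in\Gamma$ and $\beta\in(0,1)$ such that, for infinitely many integers~$r$, the function~$u$ is nonzero on at most a fraction~$\beta$ of~$\square_r^\gamma$. Let $K$ and~$L$ be given by Lemma~\ref{l.remez}. For such an integer $r\geq L$, set
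\begin{equation*}
A:=2KC_0C_1,\qquad R:=Ar,\qquad m:=\lfloor r/L\rfloor.
\end{equation*}
Then $R\geq C_0m$ and $m/R\geq(2AL)^{-1}$. The supremum in~\eqref{e.main} is thus at most
\begin{equation}
\label{e.Mstar}
M_*:=\sup_{x\in V}e^{-|x|/(2AL)}|u(x)|<\infty.
\end{equation}
Since $\square_r\subseteq B_{C_1r}$, Theorem~\ref{t.main} gives $|u-P_m|\leq(2K)^{-m}M_*$ on~$\square_r$. In particular, $|P_m|\leq(2K)^{-m}M_*$ at the zeros of~$u$ in this box. By Lemma~\ref{l.remez},
\begin{equation*}
\max_{\square_r^\gamma}|u|\leq(K^m+1)(2K)^{-m}M_*\leq2^{1-m}M_*.
\end{equation*}
Sending $r\to\infty$, we find that~$u$ vanishes on~$N\gamma$.

Every vertex is within a bounded distance of this orbit, so $|u(y)|\leq\sum_{B(y,C)}|\nabla u|$ for all~$y$. Lemma~\ref{l.average}, with $f=u$, gives $\|u\|_{\delta,1/\delta}\leq C\delta\|u\|_{\delta,1/\delta}$. Taking~$\delta$ small, we conclude that $u\equiv0$.
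\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.Liouville}]
Set $A:=eC_0C_1^2$. Choose $\beta\in(0,1)$ so small that the constant of Lemma~\ref{l.remez} satisfies $\log K\leq(4A)^{-1}$. Let~$E$ be the set on which $(1+|x|)^{-k}u(x)$ is bounded. By~\eqref{e.ballbox}, we can choose $\ep_0>0$, depending only on~$\beta$ and the fixed data, so that
\begin{equation}
\label{e.most}
|\square_r^\gamma\setminus E|\leq\beta|\square_r^\gamma|\quad\text{for all $\gamma\in\Gamma$ and all large $r$.}
\end{equation}
Below, $H$ denotes a positive constant which may also depend on $u$, $k$ and~$E$.

\smallskip

\emph{Step 1.} We show that~$u$ grows polynomially. For integers $r\geq1$, let
\begin{equation*}
\omega(r):=\max\Bigl\{1,\ \max_{B_r}\log^+|u|\Bigr\}.
\end{equation*}
Then $\omega(r)/r\to0$. Call~$r$ a \emph{peak} if $\omega(r')/r'\leq\omega(r)/r$ for every $r'\geq r$. Let~$r$ be a large peak, and set
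\begin{equation*}
R:=Ar,\qquad m:=\lceil A\omega(r)\rceil\leq2A\omega(r).
\end{equation*}
Since $m=o(r)$, we may assume that $R\geq C_0m$ and $r\geq Lm$. We have $|u|\leq e^{\omega(r)}$ on~$B_r$, and $|u(x)|\leq e^{\omega(r)|x|/r}\leq e^{m|x|/R}$ outside~$B_r$. As $\square_{C_1r}\subseteq B_{C_1^2r}$, Theorem~\ref{t.main} gives
\begin{equation*}
\max_{\square_{C_1r}}|u-P_m|\leq e^{-(m+1)}e^{\omega(r)}\leq1.
\end{equation*}
Thus $|P_m|\leq Hr^k$ on $E\cap\square_{C_1r}$. By~\eqref{e.most} and Lemma~\ref{l.remez}, applied on each orbit,
\begin{equation*}
\max_{B_r}|u|\leq1+K^mHr^k\leq1+e^{\omega(r)/2}Hr^k.
\end{equation*}
It follows that $\omega(r)\leq2k\log r+H$ for every large peak~$r$.

Now let~$r$ be any large integer. The maximum of $\omega(r')/r'$ over $r'\geq r$ is attained, and any maximizer~$r'$ is a peak. Hence
\begin{equation*}
\frac{\omega(r)}{r}\leq\frac{\omega(r')}{r'}\leq\frac{2k\log r'+H}{r'}\leq\frac{2k\log r+H}{r}.
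\end{equation*}
Therefore $|u(x)|\leq H(1+|x|)^{2k}$ on~$V$.

\smallskip

\emph{Step 2.} The conclusion. We apply Theorem~\ref{t.main} with $m=2k+1$. By Step~1, the supremum in~\eqref{e.main} is at most~$HR^{2k}$. Sending $R\to\infty$ gives $u=P_m$. Using~\eqref{e.most} and Lemma~\ref{l.remez} with this fixed degree, we obtain $\max_{\square_r}|u|\leq Hr^k$ for large integers~$r$.

Suppose that the polynomial representing~$u$ on some orbit has weighted degree $l>k$. Evaluate it at $(\lfloor r^{w_1}\xi_1\rfloor,\ldots,\lfloor r^{w_n}\xi_n\rfloor)$ with $\xi\in[0,1]^n$, divide by~$r^l$, and let $r\to\infty$. We find that its part of weighted degree~$l$ vanishes on $[0,1]^n$, a contradiction. Hence $u\in\Pol_k$. If $k=0$, then~$u$ takes finitely many values, and it is constant by the maximum principle.
\end{proof}

We turn to stationary functions. The point is that stationarity improves any exponential bound to a subexponential one.

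\begin{proof}[Proof of Theorem~\ref{t.stationary}]
\emph{Step 1.} We pass to a two-sided bound. If $u\leq M$ on~$B_{r+1}$, then $v:=M-u$ is nonnegative there, and~\eqref{e.eq} gives $v(y)\leq Cv(x)$ whenever $x\in B_r$ and $y\sim x$. Hence $v\leq C^rv(o)$ on~$B_r$. By~\eqref{e.growth}, it follows that almost surely one of the events
\begin{equation*}
\Omega_k:=\Bigl\{\sup_{x\in V}e^{-k|x|}|u(x)|<\infty\Bigr\},\qquad k=1,2,\ldots,
\end{equation*}
occurs. These events are invariant under~$G$. Replacing~$u$ by $u\mathbf{1}_{\Omega_k}$, we may assume that~$\Omega_k$ has probability one for some~$k$. Then
\begin{equation*}
\Phi(x):=\sup_{y\in V}\bigl(\log^+|u(y)|-k\,d(x,y)\bigr)
\end{equation*}
is finite, stationary and $k$--Lipschitz, and $\Phi\geq\log^+|u|$.

\smallskip

\emph{Step 2.} Let $E_\lambda:=\{x:\Phi(x)>\lambda\}$. We show that, almost surely, for every $\ep>0$ there exists $\lambda<\infty$ such that
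\begin{equation}
\label{e.maximal}
|E_\lambda\cap B_r|\leq\ep|B_r|\quad\text{for every integer }r\geq1.
\end{equation}
This is the usual proof of the maximal ergodic inequality. Fix $\ep$, $\lambda$ and an integer $l\geq1$. Call a vertex~$x$ \emph{bad} if $|E_\lambda\cap B(x,r)|>\ep|B(x,r)|$ for some integer $r\in[1,l]$. By the Vitali covering lemma and~\eqref{e.ballbox}, the number of bad vertices in~$B_l$ is at most $C\ep^{-1}|E_\lambda\cap B_{2l}|$. At least $c|B_{2l}|$ vertices of~$B_l$ lie in the orbit of~$o$. Taking expectations and using stationarity, we get
\begin{equation*}
\Prob[\,o\text{ is bad}\,]\leq C\ep^{-1}\max_{\gamma\in\Gamma}\Prob[\Phi(\gamma)>\lambda].
\end{equation*}
We send $l\to\infty$ and then $\lambda\to\infty$, and finally let~$\ep$ run through a sequence tending to zero. This proves the claim.

\smallskip

\emph{Step 3.} We show that~$u$ is constant. Fix a realization for which the conclusion of Step~2 holds, and let $\eta\in(0,1)$. If $r\geq\eta^{-1}$ is an integer and $x\in B_r$, then $B(x,\eta r)$ is a subset of~$B_{2r}$ with at least $c\eta^Q|B_{2r}|$ elements. Take $\ep<c\eta^Q$ and the corresponding~$\lambda$ in~\eqref{e.maximal}. Then this ball is not contained in~$E_\lambda$, and so
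\begin{equation*}
\log^+|u(x)|\leq\Phi(x)\leq\lambda+k\eta r.
\end{equation*}
As~$\eta$ is arbitrary, $u\in\Hz$. By~\eqref{e.maximal} with $\ep=\ep_0$, the function~$u$ is also bounded on a set of lower density at least $1-\ep_0$. It is therefore constant, by Theorem~\ref{t.Liouville}.

\smallskip

\emph{Step 4.} We show that~\eqref{e.moment} implies~\eqref{e.growth}. By~\eqref{e.ballbox}, for each $j\geq1$ there is an integer $r_j\in(2^j,2^{j+1}]$ such that the sphere $S_j:=\{|x|=r_j\}$ has at most $C2^{j(Q-1)}$ elements. By stationarity and~\eqref{e.moment}, and since $Q\geq2$,
\begin{equation*}
\sum_{j\geq1}\Prob\Bigl[\max_{S_j}u>\exp(2^j)\Bigr]\leq C\sum_{\gamma\in\Gamma}\sum_{j\geq1}2^{j(Q-1)}\Prob\bigl[u(\gamma)>\exp(2^j)\bigr]<\infty.
\end{equation*}
The Borel--Cantelli lemma and the maximum principle show that, almost surely, $u\leq\exp(2^j)$ on~$B_{2^j}$ for all large~$j$. This gives~\eqref{e.growth}.
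\end{proof}

We finish with the example. It rests on the vanishing of the off-diagonal entries of the Harper operator in the so-called chiral gauge; see~\cite{JK}.

\begin{proof}[Proof of Theorem~\ref{t.example}]
We realize~$\mathbb{H}$ as~$\Z^3$ with the product
\begin{equation*}
(s,t,k)(s',t',k')=(s+s',\,t+t'+ks',\,k+k').
\end{equation*}
It is generated by $(0,0,1)$ and $(1,0,1)$. In the corresponding Cayley graph, the four neighbors of $(s,t,k)$ are
\begin{equation*}
(s,t,k\pm1),\qquad(s+1,t+k,k+1),\qquad(s-1,t-k+1,k-1).
\end{equation*}
We add the standard generator of the factor~$\Z$, whose coordinate we denote by~$y$. This gives a Cayley graph of $\mathbb{H}\times\Z$ of degree six, with $Q=5$.

Fix an integer $q\geq1$, and set $b_k:=1+e^{i\pi k/q}$. The adjacency operator of~$\mathbb{H}$ maps $e^{i\pi t/q}f(k)$ to $e^{i\pi t/q}Jf(k)$, where
\begin{equation*}
Jf(k):=b_kf(k+1)+\overline{b_{k-1}}f(k-1).
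\end{equation*}
Since $b_q=b_{-q}=0$, the operator~$J$ preserves the space of functions supported in $\{-q+1,\ldots,q\}$. On this space it is a Hermitian matrix of norm at most~$4$. Let~$\lambda_q$ be its largest eigenvalue, and let~$f$ be a corresponding eigenvector, normalized so that $|f|\leq1$ and~$f$ takes the value~$1$.

Conjugation by a diagonal unitary matrix replaces~$b_k$ by $|b_k|=2\cos(\pi k/2q)$. Testing the resulting matrix with the indicator of $\{0,\ldots,l\}$, where $l:=\lfloor\sqrt q\rfloor$, we get
\begin{equation*}
4\geq\lambda_q\geq\frac{4l}{l+1}\cos\Bigl(\frac{\pi l}{2q}\Bigr)\longrightarrow4\quad\text{as }q\to\infty.
\end{equation*}
Define $\kappa_q\geq0$ by $\lambda_q+2\cosh\kappa_q=6$, so that $\kappa_q\to0$. The function
\begin{equation*}
u(s,t,k,y):=e^{\kappa_qy}\operatorname{Re}\bigl(e^{i\pi t/q}f(k)\bigr)
\end{equation*}
is harmonic and nonzero, and it satisfies $|u(x)|\leq e^{\kappa_q|x|}$. It vanishes unless $|k|\leq q$. On~$B_r$ we have $|s|,|y|\leq r$ and $|t|\leq Cr^2$, so the support of~$u$ contains at most $Cqr^4$ vertices of~$B_r$. Since $|B_r|\geq cr^5$, the support has density zero. It remains to choose~$q$ with $\kappa_q\leq\delta$.
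\end{proof}

\begin{remark}
\label{r.false}
On this graph we may take $N=G$, so that there is a single orbit. The proof of Theorem~\ref{t.zero}, with $\beta=\frac12$, then uses only the estimate~\eqref{e.main} and the finiteness of~\eqref{e.Mstar}. Whatever the value of~$C_0$, the function above therefore violates~\eqref{e.main} once $\kappa_q\leq(2AL)^{-1}$, even if~$P_m$ is allowed to depend on~$R$ and~$r$. Since $\max_{B_R}|u|\leq e^m\sup_xe^{-m|x|/R}|u(x)|$, the local version of~\eqref{e.main}, with $\max_{B_R}|u|$ in place of the supremum, is false as well.
\end{remark}

\end{document}
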